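# A short proof of the McNamara–Steingrímsson shellability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNamara and Steingrímsson proved that an interval of layered permutations, or more generally of generalized subword order over a rooted forest, is dual CL-shellable if it has no disconnected subinterval of rank at least 3. We deduce this from two short lemmas, each proved by cutting a word in two. The same lemmas give their classification of disconnected intervals without discrete Morse theory. They also show that the shellable intervals are in fact dual EL-shellable.

## 1. Introduction

A *rooted forest* is a poset $P$ in which $\{b:b\le a\}$ is a finite chain for every $a\in P$. Let $P^*$ be the set of finite words over $P$, including the empty word. In *generalized subword order*, $u\le w$ means that $u$ is obtained from $w$ by deleting some letters and replacing some others by smaller letters.

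When $P$ is an antichain, this is ordinary subword order. When $P$ is the chain of positive integers, it is pattern containment on layered permutations, each recorded by its sequence of layer lengths.

An interval $[u,w]$ is *disconnected* if the open interval $(u,w)$ splits into two nonempty parts with no comparabilities between them. A shellable interval has no disconnected subinterval of rank at least 3, because shellability passes to subintervals [2, Prop. 4.2]. The main theorem of McNamara and Steingrímsson is the converse. Throughout, $P$ is an arbitrary rooted forest.

**Theorem A** ([6, Theorem 7.5]). *If an interval $[u,w]$ of $P^*$ has no disconnected subinterval of rank at least 3, then it is dual CL-shellable.*

They also identified the obstructions.

**Theorem B** ([6, Theorem 7.3, (1)⇔(2)]). *An interval $[u,w]$ of $P^*$ of rank at least 3 is disconnected if and only if $u=pas$ and $w=paas$ for some letter $a$ and words $p,s$.*

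### Previous work

Björner [3] proved shellability when $P$ is an antichain, and Smith [8] later rederived Björner's results on subword order using poset fibrations. Sagan and Vatter [7] found the Möbius function for rooted forests. McNamara and Sagan [5] proved shellability for finite alphabets with no three-element chain.

I know of two proofs of Theorem A, both in [6].

- The first carries an embedding into $w$ along every maximal chain. It labels the steps by positions in $w$ and modifies certain labels according to the preceding step. It then compares the embedding reached by an increasing chain with the rightmost embedding. It also needs the "if" part of Theorem B, proved by a separate analysis of labeled chains.
- The second, sketched in [6, Remark 7.6], uses discrete Morse theory. It rests on a result of Babson and Hersh [1] and on four results quoted from [5, 7]. The proof in [6] of the "only if" part of Theorem B uses the same four results.

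### What is new

We replace the analysis of chains and embeddings by one statement about a single cover relation (Lemma 2). It shows that listing coatoms from left to right is a recursive coatom ordering. This proves Theorem A with no labels, no embeddings carried along chains, and no rightmost embeddings. The only result quoted is the Björner–Wachs recursive formulation of CL-shellability.

Theorem B follows from the same two lemmas in one paragraph. We also obtain the following strengthening, which to my knowledge is new.

**Theorem C.** *Under the hypothesis of Theorem A, $[u,w]$ is dual EL-shellable.*

Theorem C is checked directly from the definition, so it also gives a proof of Theorem A that quotes nothing.

Several ideas are borrowed. Working from left to right comes from [3, 7], and our shelling order is the same as that of [6]. The special role of equal adjacent letters appears throughout [3, 5, 6, 7]. The statement of Lemma 1 and the idea of shifting a label by one half come from [6].

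## 2. Two lemmas

The word "below" always means $\le$. The *rank* $|a|$ of a letter $a$ is the number of letters $b\le a$. The rank $|v|$ of a word $v=v_1\cdots v_n$ is the sum of the ranks of its letters.

Let $a^-$ be the largest letter smaller than $a$, or the empty word if $|a|=1$. Write

- $d_iv$ for the word $v$ with $v_i$ replaced by $v_i^-$;
- $v\setminus i$ for the word $v$ with $v_i$ deleted.

Every word $x<v$ lies below some $d_iv$, and $|d_iv|=|v|-1$. So the intervals of $P^*$ are finite and graded, and the words covered by $v$ are exactly the $d_iv$.

The definition of the order gives
$$y\le pq\iff y=y'y''\ \text{ for some } y'\le p \text{ and } y''\le q. \tag{1}$$
Consequently, for a letter $a$ and words $p,s,x,x'$,
$$pas\le xx'\implies pa\le x\ \text{ or }\ as\le x'. \tag{2}$$
Indeed, when $pas$ is cut in two as in (1), the displayed letter $a$ falls in one of the two pieces.

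**Lemma 1.** *If $a$ is a letter with $|a|\ge2$, then $[pas,paas]$ is disconnected for all words $p,s$.*

*Proof.* Within the open interval, let $L$ be the set of words lying below $x\cdot as$ for some $x<pa$. Let $R$ be the set of those lying below $pa\cdot x$ for some $x<as$. These sets are closed downwards and together cover the open interval. They contain $pa^-as$ and $paa^-s$ respectively, so it suffices to show that they are disjoint.

If $y\in L$, then by (1) we have $y=y'y''$ with $y'<pa$ and $y''\le as$. Since $pas\le y$, (2) forces $y''=as$. So every word in $L$ ends with $as$. Symmetrically, every word in $R$ begins with $pa$.

Any word in the interval has the same number of letters as $pas$ or as $paas$. If it begins with $pa$ and ends with $as$, it therefore equals $pas$ or $paas$. Hence $L\cap R=\emptyset$. ∎

**Lemma 2.** *Let $c=d_jv$ and $y\le c$. Then $y\le d_iv$ for some $i<j$ if and only if at least one of the following holds:*

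*(a) $y\le d_ic$ for some $i<j$;*

*(b) $j>1$, $v_{j-1}=v_j$, and $y\le v\setminus j$.*

*Proof.* Each condition is sufficient. For $i<j$ we have $d_ic\le d_iv$. If $v_{j-1}=v_j$, then $v\setminus j=v\setminus(j-1)\le d_{j-1}v$.

Conversely, suppose that $y\le d_iv$ for some $i<j$ and that (a) fails. Write $v=pbas$ with $b=v_{j-1}$ and $a=v_j$, so that $c=pb\cdot a^-s$. The failure of (a) says that $y\not\le x\cdot a^-s$ for every $x<pb$. Applying (1) to $y\le c$ therefore gives $y=pbz$ for some word $z$. Taking $x=p$ then gives
$$bz\not\le a^-s .$$
On the other hand, $pbz\le d_i(pb)\cdot as$, so (2) gives
$$bz\le as .$$
In this last containment $b$ must be matched with $a$, since otherwise $bz\le s\le a^-s$. Thus $b\le a$ and $z\le s$. If $b<a$, then $b\le a^-$, and again $bz\le a^-s$. So $b=a$ and $y=pbz\le pbs=v\setminus j$, which is (b). ∎

## 3. Proof of Theorem A

We recall the definition from [4, Definition 3.1], in dual form. An ordering of the coatoms of a finite graded interval $[u,v]$ is *recursive* if the interval has rank 1, or if every coatom $c$ satisfies the following two conditions.

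1. The interval $[u,c]$ has a recursive coatom ordering that begins with those of its coatoms that lie below a coatom of $[u,v]$ earlier than $c$.
2. Every element of $[u,c]$ that lies below a coatom earlier than $c$ lies below one of these initial coatoms of $[u,c]$.

A finite graded interval has a recursive coatom ordering if and only if it is dual CL-shellable [4, Theorem 3.2].

Let $[u,w]$ satisfy the hypothesis of Theorem A, with $u<w$. For each $v$ with $u<v\le w$, order the coatoms of $[u,v]$ *from left to right*, that is, by their first appearance in the list $d_1v,d_2v,\dots$.

Let $c$ be a coatom of $[u,v]$, first appearing as $d_jv$. Put
$$m=\begin{cases} j&\text{if } j>1,\ v_{j-1}=v_j \text{ and } |v_j|=2,\\ j-1&\text{otherwise.}\end{cases}$$
We claim that, for $y\in[u,c]$,
$$y\text{ lies below a coatom earlier than }c\iff y\le d_ic\text{ for some }i\le m. \tag{3}$$

The left side says that $y\le d_iv$ for some $i<j$. By Lemma 2, this is equivalent to "(a) or (b)". Condition (b) is possible only when $v_{j-1}=v_j$, and then there are three cases.

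- If $|v_j|=1$, then $c=d_{j-1}v$, contrary to the choice of $j$.
- If $|v_j|=2$, then $v\setminus j=d_jc$, so (b) says exactly that $y\le d_jc$.
- If $|v_j|\ge3$, then (b) fails. Otherwise $[v\setminus j,\,v]$ would be a subinterval of $[u,w]$ of rank at least 3, and it is disconnected by Lemma 1.

This proves (3).

By (3), the coatoms of $[u,c]$ lying below a coatom earlier than $c$ are exactly those that appear among $d_1c,\dots,d_mc$. They come first in the left-to-right ordering for $[u,c]$, which is recursive by induction on rank. This is condition 1. Condition 2 is the forward implication of (3). So the left-to-right ordering is recursive for every $v$, and in particular for $v=w$. ∎

## 4. Proof of Theorem B

The "if" part is Lemma 1.

Conversely, let $[u,w]$ be disconnected and of rank at least 3. Every component of $(u,w)$ contains a coatom. Let $j$ be least such that $d_1w,\dots,d_jw$ meet two components, and put $c=d_jw$. Then $u\le c$, and $u\le d_iw$ for some $i<j$. Moreover, no element of $(u,w)$ lies below both $c$ and a word $d_iw$ with $i<j$.

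Apply Lemma 2 with $v=w$ and $y=u$. In case (a), the word $d_ic$ would be such an element, since its rank is $|w|-2>|u|$. So (b) holds: $w_{j-1}=w_j$ and $u\le w\setminus j$. The word $w\setminus j$ lies below both $c$ and $d_{j-1}w$, so it is not in $(u,w)$. Hence $u=w\setminus j$, as required. ∎

## 5. Proof of Theorem C

Read all chains from top to bottom. A labeling of the cover relations is a *dual EL-labeling* if every subinterval has exactly one maximal chain with weakly increasing labels, and this chain is lexicographically first [2]. Such a labeling is in particular a dual CL-labeling.

Let $v$ cover $c$, with $j$ and $m$ as in Section 3. Define
$$\lambda(v,c)=\begin{cases} j+\tfrac12&\text{if } m=j,\\ j&\text{if } m=j-1.\end{cases}$$
This label depends only on $v$ and $c$. An integer $i$ satisfies $i\le m$ exactly when $i<\lambda(v,c)$.

The edges going down from a given word have distinct labels, which increase in the left-to-right order. So the lexicographically first maximal chain of a subinterval $[y,v]$ is the *greedy* one, which always steps to the first covered word that is still $\ge y$. We show by induction on rank that a maximal chain of $[y,v]$ is weakly increasing if and only if it is greedy. This is trivial in rank at most 1.

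Consider a maximal chain $v,c,c',\dots,y$, where possibly $c'=y$. By induction, either property implies that the part from $c$ to $y$ is both weakly increasing and greedy, so assume this. Then $c'$ first appears as $d_kc$, where $k$ is least with $y\le d_kc$. By (3),
$$\text{the whole chain is not greedy}\iff k\le m\iff k<\lambda(v,c).$$
Now $\lambda(c,c')$ is $k$ or $k+\frac12$. So the last inequality is equivalent to $\lambda(c,c')<\lambda(v,c)$, unless both labels equal $k+\frac12$. That exception cannot occur: it would require both $v_k$ and $c_k=v_k^-$ to have rank 2.

Thus the chain fails to be greedy exactly when it fails to be weakly increasing. ∎

For example, over the positive integers the three maximal chains of $[22,222]$ pass through $122$, $212$ and $221$. Their label sequences are $(1,1)$, $(\frac52,2)$ and $(\frac72,3)$.

Some authors require strictly increasing chains in the definition of an EL-labeling. For that convention, use the pairs $(\lambda(v,c),-|v|)$, ordered lexicographically.
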